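\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\SW}{\mathbb S^{\mathcal W}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\SpO}{\mathit{Sp}^{O}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\MOP}{\mathit{MOP}}
\newcommand{\id}{\mathrm{id}}
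\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Quasifibrations and the graded Thom isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multiplicative graded Thom isomorphism of Sagave and Schlichtkrull, along with their theorem that the graded Thom spectrum functor preserves operad actions. The homotopy theory of $\cW$-spaces in the original argument is replaced by the five lemma for a map of quasifibrations. The proof applies directly to the given orthogonal spectra and the given ring of coefficients.
\end{abstract}

\maketitle

\section{Introduction}
In its classical form, the Thom isomorphism reflects the fact that an oriented sphere bundle becomes trivial when its fibers are smashed with the coefficient spectrum. On the level of spectra, it is realized by composing the Thom diagonal with the orientation \cite{MR}, and its interaction with operad actions was studied by Lewis \cite[Chapter~IX]{LMS}. For virtual bundles of varying rank the multiplicative theory is more delicate, since the coefficients must be made periodic in a way that respects the $E_\infty$ structure of $BO\times\mZ$.

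Sagave and Schlichtkrull \cite{SS} deal with this by means of a topological category $\cW$ whose classifying space is $BO\times\mZ$. A $\cW$-space $X$ represents a virtual bundle over its homotopy colimit $X_{h\cW}$ and gives rise to a graded orthogonal spectrum $\SW[X]$. From this they construct a Thom spectrum functor $T$ on spaces over a Grassmannian model $\Gr_{h\cV}$ of $BO\times\mZ$, with values in spectra over the periodic cobordism spectrum $\MOP$. The purpose of this paper is to give a direct proof of their two main theorems. The first is \cite[Theorems~1.1 and~6.7]{SS} and appears below as Theorem~\ref{thm:functor}.

\begin{theorem}\label{thm:intro-functor}
For every operad $\cD$ with a map to the Barratt--Eccles operad $\cE$, the functor $T$ lifts to a functor $\Top[\cD]/\Gr_{h\cV}\to\SpO[\cD]/\MOP$ between categories of $\cD$-algebras.
\end{theorem}

\subsection{The graded Thom isomorphism}
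Let $W$ be a grouplike commutative $\cW$-space monoid. A $W$-orientation of $X$ is a diagram $X\leftarrow X'\to W$ whose left hand map induces a weak equivalence of homotopy colimits. A commutative algebra $R$ over the degree zero part $\SW[W_{\{0\}}]$ has a periodic version $RP$, and we write
\[
RP\bigtriangleup X_{h\cW}=\bigvee_{d\in\mZ}RP_{\{d\}}\wedge (X_{h\cW_{\{d\}}})_+ .
\]
The second theorem is \cite[Theorem~1.3]{SS}, in the precise form of \cite[Theorems~7.5 and~7.10]{SS}. We obtain it from Theorems~\ref{thm:Thom} and~\ref{thm:mult} and Proposition~\ref{prop:flat}.

\begin{theorem}\label{thm:intro-Thom}
Suppose that $W$ is cofibrant and that $R$ is a cofibrant commutative $\SW[W_{\{0\}}]$-algebra. For an $\SW$-good $\cW$-space $X$ with a $W$-orientation, there is a natural chain of stable equivalences of graded $R$-modules
\[
R\wedge\SW[X]\simeq RP\bigtriangleup X_{h\cW}.
\]
If $\cD$ is an operad over $\cE$ and the orientation is a diagram of $\cD$-algebras, then the chain consists of maps of graded $\cD$-algebras under $R$. In particular, for a multiplicatively oriented commutative $\cW$-space monoid it is an equivalence of $E_\infty$ $R$-algebras.
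\end{theorem}

Goodness means that $\SW[X]$ has the derived homotopy type (Definition~\ref{def:good}). If $\SW[X]$ is replaced by $\SW[\overline X]$, where $\overline X$ is the bar resolution, then the conclusion holds for all oriented $X$. The fibrancy of $W$ assumed in \cite{SS} plays no role.

The idea of the proof is that both $R\wedge\SW[\overline X]$ and $RP\bigtriangleup X_{h\cW}$ are bar constructions on $X$ with coefficients in a diagram of spectra. Once the coefficients are replaced by $\Omega$-spectra, each level of such a bar construction arises from a quasifibration over $X_{h\cW}$ by collapsing a section. A map that is an equivalence on the base and on the fibers is therefore a stable equivalence. This is Proposition~\ref{prop:comparison}. Varying the base gives the homotopy invariance of $\SW[\overline X]$, and varying the fibers gives the Thom isomorphism.

\subsection{Relation to earlier work}
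The maps in our chain are those of \cite{SS}. There they are shown to be equivalences in several stages. One computes homotopy colimits over $\cW$ through a Grothendieck construction, sets up the $\cW$-model structure, and shows that $\SW$ is left Quillen \cite[Propositions~2.10, 3.3, and~4.4]{SS}. The universal case is proved by a cell induction, starting from an analysis of products in stable homotopy groups \cite[Section~4.10 and Lemma~7.2]{SS}. It is then extended to bar resolutions \cite[Proposition~A.7]{SS} and transported to $R$ by base change. Here these stages are replaced by Proposition~\ref{prop:comparison}, a two-out-of-six argument, and one explicit homotopy. Our proofs use the definitions of \cite{SS} but none of its results.

For Thom spectra defined as $\infty$-categorical colimits, there are concise proofs of the multiplicative Thom isomorphism by Ando--Blumberg--Gepner \cite{ABG} and Antol\'in-Camarena--Barthel \cite{ACB}. To deduce the theorems above from these, one also needs a multiplicative comparison with the point-set construction, of the kind carried out for various models in \cite{HSS,RSS,BL}, and a passage back to strict operad actions. Our argument needs neither.

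The ingredients are classical. The fiberwise view of the Thom isomorphism is developed by May and Sigurdsson \cite[Chapter~20]{MS}. The use of bar constructions as quasifibrations goes back to Segal \cite{Seg} and May \cite[Section~7]{May75}, and Lind and Malkiewich \cite{LM} use bar constructions to relate diagrams of spectra to parametrized spectra. A relative of Segal's criterion also underlies the $\cW$-model structure \cite[Lemma~3.4]{SS}. Our contribution is to apply the criterion to the spectra themselves, which makes that model structure unnecessary. The operad action in Section~\ref{sec:operads} is due to Schlichtkrull \cite[Section~6]{Sch09}. For Theorem~\ref{thm:intro-functor} we claim only a compact and complete version of his argument, to which \cite{SS} refers.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the standard results that we quote. Theorem~\ref{thm:intro-functor} is proved in Section~\ref{sec:operads}, the comparison of bar constructions in Section~\ref{sec:bar}, and the Thom isomorphism in Section~\ref{sec:Thom}. Appendix~\ref{app} converts the goodness and cofibrancy hypotheses into the form in which they are used.

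\section{Diagram spaces and orthogonal spectra}\label{sec:prelim}
Spaces are compactly generated weak Hausdorff, and a cofibration of spaces is a Hurewicz cofibration. A spectrum is \emph{well-based} if the inclusion of the base point is a cofibration in each level. A \emph{stable equivalence} is a map inducing isomorphisms on stable homotopy groups.

\subsection{The categories $\cV$ and $\cW$}
The category $\cV$ consists of the spaces $\mR^n$ and their linear isometric embeddings. An object of $\cW$ is a pair $\bk=(k_1,k_2)$ of natural numbers, of degree $|\bk|=k_2-k_1$. There are morphisms $\bk\to\bl$ only if $\bl=(k_1+m,k_2+m)$ with $m\geq0$, and these are the cosets
\[
[m,\sigma_1,\sigma_2]\in (O(l_1)\times O(l_2))/O(m),
\]
where $O(m)$ acts on the last $m$ coordinates of both factors. We write $\cW_{\{d\}}$ for the full subcategory of objects of degree $d$. Both $\cV$ and $\cW$ are permutative under direct sum, and the first coordinate defines a strict symmetric monoidal functor $\rho\colon\cW\to\cV$.

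Let $\cK$ be $\cV$ or $\cW$. A \emph{$\cK$-space} is a continuous functor $X\colon\cK\to\Top$, and we write $\alpha x$ for $X(\alpha)(x)$. The $\cK$-spaces form a symmetric monoidal category under the convolution product $\boxtimes$. Let $N_p(\bk)$ be the space of strings
\begin{equation}\label{eq:string}
\bigl(\bk=\bk_0\xleftarrow{\alpha_1}\bk_1\leftarrow\dots\xleftarrow{\alpha_p}\bk_p,\ x\in X(\bk_p)\bigr).
\end{equation}
For a $\cK^{\op}$-space $Z$, the bar construction $B(Z,\cK,X)$ is the realization of the simplicial space $[p]\mapsto\coprod_{\bk}Z(\bk)\times N_p(\bk)$ whose $j$th face map deletes $\bk_j$. The homotopy colimit is $X_{h\cK}=B(*,\cK,X)$, and the bar resolution is $\overline X(\bl)=B(\cK(-,\bl),\cK,X)$. There are natural maps of $\cK$-spaces
\[
X\xleftarrow{\ \epsilon\ }\overline X\xrightarrow{\ q\ }X_{h\cK},
\]
where $X_{h\cK}$ is viewed as a constant $\cK$-space. The map $\epsilon$ applies all the morphisms in a string to $x$, and $q$ forgets the morphism to $\bl$. An extra degeneracy shows that $\epsilon$ is a homotopy equivalence at each object \cite[Proposition~3.1]{HV}. A map of $\cW$-spaces is a \emph{$\cW$-equivalence} if it induces a weak equivalence of homotopy colimits.

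\subsection{The functor $\SW$}
For an orthogonal spectrum $E$, the $\cW$-space $\Omega^{\cW}(E)$ has value $\Omega^{k_2}E_{k_1}$ at $\bk$. The morphism $[m,\sigma_1,\sigma_2]$ takes $\gamma\colon S^{k_2}\to E_{k_1}$ to
\[
S^{l_2}\xrightarrow{\sigma_2^{-1}}S^{k_2}\wedge S^m\xrightarrow{\gamma\wedge\id}E_{k_1}\wedge S^m\to E_{l_1}\xrightarrow{\sigma_1}E_{l_1}.
\]
The value at $\bk$ is corepresented by the free spectrum $\mS^{\bk}=F_{k_1}(S^{k_2})$, so each $\alpha\colon\bk\to\bl$ induces a map $\alpha^*\colon\mS^{\bl}\to\mS^{\bk}$. These maps are stable equivalences. Indeed, $\alpha$ is a composite of an automorphism and morphisms $[1,\id,\id]$, and the latter induce suspensions of the stable equivalences $F_{n+1}(S^1)\to F_n(S^0)$ of \cite[Lemma~8.6]{MMSS}.

The left adjoint of $\Omega^{\cW}$ is the coend $\SW[X]=\int^{\bk}\mS^{\bk}\wedge X(\bk)_+$. It preserves colimits and tensors with spaces, and it takes $\cW(\bk,-)$ to $\mS^{\bk}$. Smashing maps of spheres makes $\Omega^{\cW}$ lax symmetric monoidal. The adjoint maps $\SW[X\boxtimes Y]\to\SW[X]\wedge\SW[Y]$ are isomorphisms for represented functors by \cite[Lemma~1.8]{MMSS}, hence in general. Thus $\SW$ is strong symmetric monoidal. The spectrum $\SW[X]$ is graded as the wedge of the spectra $\SW[X_{\{d\}}]$, where $X_{\{d\}}$ is the part of $X$ supported on $\cW_{\{d\}}$.

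\subsection{Standard results}
Besides the gluing lemma for weak equivalences and the product theorem for cofibrations of spaces, we use the following facts.
\begin{enumerate}
\item[(S1)] Stable equivalences of sequential spectra are preserved by smash products with based CW complexes and by wedges. They satisfy the gluing lemma for $h$-cofibrations and pass to sequential colimits along $h$-cofibrations \cite[Theorem~7.4]{MMSS}.
\item[(S2)] Let $Y_\bullet\to Z_\bullet$ be a map between simplicial spaces whose degeneracies are cofibrations. If it is a degreewise weak equivalence, then $|Y_\bullet|\to|Z_\bullet|$ is a weak equivalence. If the left hand square in
\[
\xymatrix@-1pc{Y_p\ar[r]^-{d_j}\ar[d]&Y_{p-1}\ar[d]&&Y_0\ar[r]\ar[d]&|Y_\bullet|\ar[d]\\ Z_p\ar[r]^-{d_j}&Z_{p-1}&&Z_0\ar[r]&|Z_\bullet|}
\]
is homotopy cartesian for all $p$ and $j$, then so is the right hand square. See \cite[Propositions~1.6 and~A.1]{Seg} and \cite[Theorems~2.2 and~2.12]{ERW}.
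\item[(S3)] The \emph{flat} orthogonal spectra are the retracts of cell complexes with cells $(F_m(S^0)/H)\wedge D^j_+$, for closed subgroups $H$ of $O(m)$. They include the $\mS^{\bk}$ and are closed under retracts and smash products. They are well-based, since the levels of $F_m(S^0)/H$ are Thom spaces over compact manifolds. Smashing with a flat spectrum preserves stable equivalences, and a commutative orthogonal ring spectrum that is cofibrant in the positive stable model structure is flat. See \cite[Proposition~1.3.11 and Theorem~1.3.29]{Sto} or \cite[Theorems~3.5.10 and~5.4.3]{Sch18}.
\end{enumerate}

\section{Operad actions on graded Thom spectra}\label{sec:operads}
In this section we show that $\epsilon$ and $q$ are multiplicative. This accounts for the operad actions in both theorems.

\subsection{Actions on bar resolutions}
Operads are as in \cite{May72}, so that $\cD(0)$ is a point. A $\cD$-algebra structure on a $\cK$-space $X$ is a family of natural maps
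\[
\cD(n)\times X(\bk^1)\times\dots\times X(\bk^n)\to X(\bk^1\oplus\dots\oplus\bk^n),
\]
written $c(x^1,\dots,x^n)$, that is unital, associative, and equivariant with respect to the symmetry of $\cK$. Commutative monoids and constant $\cK$-spaces on $\cD$-spaces are examples. The space $\cE(n)$ is the realization of the simplicial set whose $p$-simplices are the tuples $(\lambda_0,\dots,\lambda_p)$ of linear orders on $\{1,\dots,n\}$. Operad composition in $\cE$ is given by lexicographic orders.

\begin{lemma}\label{lem:action}
Let $\cD$ be an operad over $\cE$ and let $X$ be a $\cD$-algebra in $\Top^{\cK}$. Then $\overline X$ and $X_{h\cK}$ are $\cD$-algebras, naturally in $X$, and $\epsilon$ and $q$ are maps of $\cD$-algebras.
\end{lemma}
\begin{proof}
We construct actions of $\cE\times\cD$ and restrict them along $\cD\to\cE\times\cD$. Write $\bk^\lambda$ for the sum of $\bk^1,\dots,\bk^n$ taken in the order $\lambda$, and $c_\lambda(x^1,\dots,x^n)\in X(\bk^\lambda)$ for the image of $c(x^1,\dots,x^n)$ under the symmetry isomorphism. For any two orders $\lambda$ and $\nu$, a family of morphisms $\bk^i\to\bl^i$ induces a morphism $\bk^\lambda\to\bl^\nu$. By coherence, this is compatible with composition.

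Let $(\lambda_0,\dots,\lambda_p;c)$ act on the $p$-simplices $(\bl^i\leftarrow\bk^i_0\leftarrow\dots\leftarrow\bk^i_p,\ x^i)$ of the spaces $\overline X(\bl^i)$, $1\leq i\leq n$, with result
\[
\bigl(\bl^1\oplus\dots\oplus\bl^n\leftarrow\bk_0^{\lambda_0}\leftarrow\dots\leftarrow\bk_p^{\lambda_p},\ c_{\lambda_p}(x^1,\dots,x^n)\bigr).
\]
This is natural in the $\bl^i$. It is simplicial, the case of the last face being the naturality of $c$. Since realization preserves finite products, we obtain operations on $\overline X$, and these are clearly unital. They are associative because an iterated ordered sum equals the sum in the lexicographic order and the action on $X$ is associative. They are equivariant because relabeling the inputs leaves the objects $\bk_j^{\lambda_j}$ and the element $c_{\lambda_p}(x^1,\dots,x^n)$ unchanged and only composes the leftmost arrow with a symmetry.

Omitting the leftmost arrow gives an action on $X_{h\cK}$ for which $q$ is a map of algebras. Finally, by the naturality of $c$, the map $\epsilon$ takes the displayed simplex to the value of $c$ on the images of the given simplices.
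\end{proof}

\subsection{The Thom spectrum functor}
Let $V(\bk)$ be the space of linear isometries $\mR^{k_2}\to\oplus^\infty\mR^{k_1}$, and let $\Gr(n)$ be the disjoint union of the Grassmannians of finite dimensional subspaces of $\oplus^\infty\mR^n$. With the structure maps of \cite[Section~5]{SS}, direct sum makes $V$ and $\Gr$ commutative monoids in $\Top^{\cW}$ and $\Top^{\cV}$. Taking the image of an isometry is a map of monoids $\pi\colon V\to\rho^*\Gr$, and $\MOP=\SW[V]$. We let $\cD$ act on $\Gr_{h\cV}$ as in Lemma~\ref{lem:action}.

In \cite[Section~6.4]{SS}, the Thom spectrum of $f\colon Y\to\Gr_{h\cV}$ is formed by passing to the mapping path fibration, pulling back along $q$, composing with $\epsilon$, pulling back along $\pi$, and applying $\SW$. In other words, $T(f)=\SW[V_f]$, where $V_f$ is the limit of the diagram of $\cW$-spaces
\begin{equation}\label{eq:zigzag}
Y\xrightarrow{f}\Gr_{h\cV}\xleftarrow{\mathrm{ev}_0}(\Gr_{h\cV})^I\xrightarrow{\mathrm{ev}_1}\Gr_{h\cV}\xleftarrow{q}\rho^*\overline{\Gr}\xrightarrow{\epsilon}\rho^*\Gr\xleftarrow{\pi}V.
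\end{equation}
The projection $V_f\to V$ induces the map $T(f)\to\MOP$.

\begin{theorem}\label{thm:functor}
If $\cD$ is an operad over $\cE$ and $f$ is a map of $\cD$-algebras, then $T(f)\to\MOP$ is a map of $\cD$-algebras, functorially in $f$.
\end{theorem}
\begin{proof}
Let $\cD$ act pointwise on paths. By Lemma~\ref{lem:action}, and because $\rho$ is strict symmetric monoidal, \eqref{eq:zigzag} is a diagram of $\cD$-algebras. The coordinatewise operations therefore make its limit a $\cD$-algebra over $V$. Now apply the symmetric monoidal functor $\SW$, which preserves tensors with spaces.
\end{proof}

\section{Bar constructions with coefficients in spectra}\label{sec:bar}
We now prove the comparison result on which the Thom isomorphism rests. Stable equivalences are detected on underlying sequential spectra, so in this section we forget the actions of the orthogonal groups.

\begin{definition}
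A \emph{coefficient system} is a continuous functor $E$ from $\cW^{\op}$ to well-based spectra that takes all morphisms to stable equivalences. For a $\cW$-space $X$, we let $M(E,X)$ be the bar construction
\[
M(E,X)=\Bigl|[p]\mapsto\bigvee_{\bk}E(\bk)\wedge N_p(\bk)_+\Bigr|.
\]
A \emph{map of pairs} $(\varphi,g)\colon(E,X)\to(F,Y)$ consists of a map of $\cW$-spaces $g\colon X\to Y$ and maps of spectra $\varphi_x\colon E(\bk)\to F(\bk)$, depending continuously on $x\in X(\bk)$, such that $\varphi_x\circ\alpha^*=\alpha^*\circ\varphi_{\alpha x}$ for all $\alpha\colon\bk\to\bl$.
\end{definition}

A map of pairs induces a map $M(E,X)\to M(F,Y)$, given on $p$-simplices by
\begin{equation}\label{eq:induced}
(e;\alpha_1,\dots,\alpha_p,x)\mapsto(\varphi_{\alpha_1\cdots\alpha_px}(e);\alpha_1,\dots,\alpha_p,g(x)).
\end{equation}
The condition on $\varphi$ is what makes this commute with $d_0$. The functor $\bk\mapsto\mS^{\bk}$ is a coefficient system. Since $\overline X$ is the realization of $[p]\mapsto\coprod_{\bk}\cW(\bk,-)\times N_p(\bk)$, we have
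\begin{equation}\label{eq:SWbar}
\SW[\overline X]\cong M(\mS^{(-)},X).
\end{equation}

We shall use the familiar telescope model for the associated $\Omega$-spectrum (compare \cite[Section~2]{BF}).

\begin{lemma}\label{lem:Q}
There is a continuous endofunctor $Q$ of well-based spectra that takes stable equivalences to level equivalences, together with a natural stable equivalence $A\to QA$.
\end{lemma}
\begin{proof}
Let $\Theta A$ have $n$th space $\Omega A_{n+1}$, with adjoint structure maps obtained by looping those of $A$. The adjoint structure maps of $A$ form a map of spectra $A\to\Theta A$, and we let $QA$ be the reduced telescope of $A\to\Theta A\to\Theta^2A\to\cdots$. Then $\pi_j((QA)_n)=\operatorname{colim}_m\pi_{j+m}(A_{n+m})=\pi_{j-n}(A)$. Hence $QA$ is an $\Omega$-spectrum and $A\to QA$ is a stable equivalence. A stable equivalence between $\Omega$-spectra is a level equivalence.

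It remains to see that $QA$ is well-based. If a homotopy $h$ and a function $\chi$ exhibit $(Z,*)$ as an NDR pair, then $\gamma\mapsto h_t\circ\gamma$ and $\gamma\mapsto\max(\chi\circ\gamma)$ do the same for $(\Omega Z,*)$. Thus loop spaces of well-based spaces are well-based, and so are their telescopes.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $(\varphi,g)\colon(E,X)\to(F,Y)$ be a map of pairs. If $g$ is a $\cW$-equivalence and every $\varphi_x$ is a stable equivalence, then $M(E,X)\to M(F,Y)$ is a stable equivalence.
\end{proposition}
\begin{proof}
Let $C_p(\bk)=N_p(\bk)\times\Delta^p$, and let $\partial C_p(\bk)$ be the subspace where some $\alpha_j$ is an identity or the simplex coordinate lies in $\partial\Delta^p$. The endomorphism spaces of $\cW$ are Lie groups, so the inclusions of the identities are cofibrations, and hence so is $\partial C_p(\bk)\to C_p(\bk)$. The $p$-skeleton of $M(E,X)$ arises from the $(p-1)$-skeleton by attaching the spectra $E(\bk)\wedge C_p(\bk)_+$ along $E(\bk)\wedge\partial C_p(\bk)_+$. The same description applies to $B(Z,\cW,X)$, with cartesian products in place of smash products.

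We first reduce to level equivalences. For a well-based spectrum $A$, the functor $A\wedge(-)_+$ takes weak equivalences of spaces to level equivalences, by the gluing lemma. By CW approximation and (S1), the map $E(\bk)\wedge C_+\to QE(\bk)\wedge C_+$ is therefore a stable equivalence for every space $C$. Induction over the skeleta, using (S1), shows that $M(E,X)\to M(QE,X)$ is a stable equivalence, and likewise for $(F,Y)$. Since $Q$ is a continuous functor, $(Q\varphi,g)$ is again a map of pairs, and it is compatible with $(\varphi,g)$. So we may assume that all the maps $\alpha^*$ and $\varphi_x$ are level equivalences.

Fix a level $n$ and write $E_n$ for the $\cW^{\op}$-space $\bk\mapsto E(\bk)_n$. Formula \eqref{eq:induced} defines a commutative square
\[
\xymatrix@-.5pc{
B(E_n,\cW,X)\ar[r]\ar[d]&B(F_n,\cW,Y)\ar[d]\\
X_{h\cW}\ar[r]^{\sim}&Y_{h\cW}.}
\]
In simplicial degree $p$, the left hand map is the coproduct of the projections $E_n(\bk)\times N_p(\bk)\to N_p(\bk)$. A face map acts on the fibers either by the identity or by the weak equivalence $\alpha_1^*$. By (S2), the homotopy fiber of the left hand map over a vertex $x\in X(\bk)$ is thus its actual fiber $E_n(\bk)$. The same holds on the right, and the map of fibers is the weak equivalence given by $\varphi_x$. Every path component of $X_{h\cW}$ contains a vertex, so the square is homotopy cartesian. Hence the upper map is a weak equivalence.

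The base points define compatible sections of the vertical maps, and collapsing these sections gives $M(E,X)_n\to M(F,Y)_n$. The section on the left is a cofibration: by the description of the skeleta, it is a sequential composite of cobase changes of pushout-products of $*\to E_n(\bk)$ with $\partial C_p(\bk)\to C_p(\bk)$. The same is true on the right, and the gluing lemma completes the proof.
\end{proof}

Taking $\varphi_x=\id$ and using \eqref{eq:SWbar} gives the following consequence.

\begin{corollary}\label{cor:invariance}
The functor $X\mapsto\SW[\overline X]$ takes $\cW$-equivalences to stable equivalences.\qed
\end{corollary}

\section{The Thom isomorphism for oriented $\cW$-spaces}\label{sec:Thom}
We fix a commutative $\cW$-space monoid $W$ that is \emph{grouplike}, meaning that the monoid $\pi_0(W_{h\cW})$ is a group. We also fix a map of commutative orthogonal ring spectra $\SW[W_{\{0\}}]\to R$ and form the graded commutative ring spectrum
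\[
RP=\SW[W]\wedge_{\SW[W_{\{0\}}]}R,\qquad RP_{\{0\}}=R.
\]
Throughout the section we assume that $RP$ is flat. By Proposition~\ref{prop:flat}, this holds under the hypotheses of Theorem~\ref{thm:intro-Thom}. The retracts $R$ and $RP_{\{d\}}$ are then flat as well.

\subsection{Periodicity}
A point $w\in W(\bk)$ determines a map $\mS^{\bk}\to\SW[W]\to RP$. Right multiplication by it is a map $\mu_w\colon RP\wedge\mS^{\bk}\to RP$ that raises the grading of $RP$ by $|\bk|$. By the definition of $\SW[W]$ and of its product,
\begin{equation}\label{eq:mu}
\mu_{\alpha w}=\mu_w\circ(RP\wedge\alpha^*),\qquad \mu_{vw}=\mu_w\circ(\mu_v\wedge\mS^{\bk}),\qquad\mu_1=\id.
\end{equation}

\begin{lemma}\label{lem:units}
For every $w\in W(\bk)$, the map $\mu_w$ is a stable equivalence. Hence so is its wedge summand $R\wedge\mS^{\bk}\to RP_{\{|\bk|\}}$.
\end{lemma}
\begin{proof}
A path in $W(\bk)$ gives a homotopy of the maps $\mu_w$, and $RP\wedge\alpha^*$ is a stable equivalence by flatness. By the first formula in \eqref{eq:mu}, whether $\mu_w$ is a stable equivalence thus depends only on the class of $w$ in $\pi_0(W_{h\cW})$. Choose $v\in W(\bl)$ representing the inverse class. Then $\mu_{wv}$ and $\mu_{vw}$ are stable equivalences. In the sequence
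\[
RP\wedge\mS^{\bk}\wedge\mS^{\bl}\wedge\mS^{\bk}\xrightarrow{\mu_w\wedge\id}RP\wedge\mS^{\bl}\wedge\mS^{\bk}\xrightarrow{\mu_v\wedge\id}RP\wedge\mS^{\bk}\xrightarrow{\mu_w}RP,
\]
the composites of two consecutive maps are the stable equivalences $\mu_{wv}\wedge\mS^{\bk}$ and $\mu_{vw}$. The middle map is therefore both surjective and injective on homotopy groups, and the claim for $\mu_w$ follows.
\end{proof}

\subsection{The Thom map}
Let $X\xleftarrow{g}X'\xrightarrow{u}W$ be a $W$-orientation, so that $g$ is a $\cW$-equivalence. Applying $\SW$ to the map of $\cW$-spaces
\begin{equation}\label{eq:diagonal}
(u\circ\epsilon,\ g_{h\cW}\circ q)\colon\overline{X'}\to W\times X_{h\cW}
\end{equation}
gives a map $\SW[\overline{X'}]\to\SW[W]\wedge(X_{h\cW})_+\to RP\wedge(X_{h\cW})_+$. Both components of \eqref{eq:diagonal} preserve degrees, so this map takes values in the wedge summand $RP\bigtriangleup X_{h\cW}$. Let $\theta$ be its $R$-linear extension. We then have a chain of maps of graded $R$-modules, natural in the oriented $\cW$-space $X$,
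\begin{equation}\label{eq:chain}
R\wedge\SW[X]\xleftarrow{\ \epsilon_*\ }R\wedge\SW[\overline X]\xleftarrow{\ \overline g_*\ }R\wedge\SW[\overline{X'}]\xrightarrow{\ \theta\ }RP\bigtriangleup X_{h\cW}.
\end{equation}

\begin{theorem}\label{thm:Thom}
The maps $\overline g_*$ and $\theta$ are stable equivalences. If $X$ is $\SW$-good, then so is $\epsilon_*$.
\end{theorem}
\begin{proof}
Since $R$ is flat, the statement about $\overline g_*$ follows from Corollary~\ref{cor:invariance}, and the statement about $\epsilon_*$ from Proposition~\ref{prop:good}.

For $\theta$, let $E(\bk)=R\wedge\mS^{\bk}$, and let $F(\bk)=RP_{\{|\bk|\}}$ with all morphisms acting as the identity. These are coefficient systems by (S3), and
\[
M(E,X')\cong R\wedge\SW[\overline{X'}],\qquad M(F,X)\cong RP\bigtriangleup X_{h\cW}.
\]
For $x\in X'(\bk)$, let $\varphi_x\colon E(\bk)\to F(\bk)$ be the restriction of $\mu_{u(x)}$. By \eqref{eq:mu}, this defines a map of pairs $(\varphi,g)\colon(E,X')\to(F,X)$. Take a string \eqref{eq:string} for $X'$ and view it as a simplex of $\overline{X'}(\bk)$ by adjoining $\id_{\bk}$. The map \eqref{eq:diagonal} sends it to the pair consisting of $u(\alpha_1\cdots\alpha_px)$ and $(\alpha_1,\dots,\alpha_p,g(x))$. Thus $\theta$ is the map \eqref{eq:induced} induced by $(\varphi,g)$. It is a stable equivalence by Lemma~\ref{lem:units} and Proposition~\ref{prop:comparison}.
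\end{proof}

\subsection{Multiplicative structures}
Let $\cD$ be an operad over $\cE$, and suppose that $g$ and $u$ are maps of $\cD$-algebras. The product of $RP$ and the action on $X_{h\cW}$ from Lemma~\ref{lem:action} give maps
\[
\cD(n)_+\wedge\bigl(RP\wedge(X_{h\cW})_+\bigr)^{\wedge_Rn}\cong RP^{\wedge_Rn}\wedge\bigl(\cD(n)\times X_{h\cW}^{\,n}\bigr)_+\to RP\wedge(X_{h\cW})_+.
\]
Degrees add in both factors, so these maps make $RP\bigtriangleup X_{h\cW}$ a $\cD$-algebra in graded $R$-modules.

\begin{theorem}\label{thm:mult}
In this situation, \eqref{eq:chain} is a chain of maps of $\cD$-algebras in graded $R$-modules, and hence of graded $\cD$-algebras under $R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:action}, the maps $\epsilon$, $\overline g$, and \eqref{eq:diagonal} are maps of $\cD$-algebras. The functors $\SW$ and $R\wedge(-)$ are symmetric monoidal and preserve tensors with spaces, which gives the claim for $\epsilon_*$ and $\overline g_*$. The map $\theta$ is obtained by applying these functors to \eqref{eq:diagonal} and composing with the map induced by the homomorphism of commutative $R$-algebras $R\wedge\SW[W]\to RP$. So it is a map of $\cD$-algebras too. The structure maps from $R$ are given by the nullary operation.
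\end{proof}

For a diagram of commutative $\cW$-space monoids we take $\cD=\cE$, and for a diagram of algebras over an arbitrary $E_\infty$ operad $\cD'$ we take $\cD=\cD'\times\cE$. In both cases \eqref{eq:chain} is a chain of maps of $E_\infty$ $R$-algebras.

\begin{remark}
The goodness hypothesis is implicit in \cite[Theorem~1.3]{SS} and explicit in \cite[Theorems~7.5 and~7.10]{SS}. It cannot be dropped. The terminal $\cW$-space is oriented by a cofibrant replacement of $V$, and $RP\bigtriangleup B\cW$ has $R$ as a retract. On the other hand, for $d+n>0$ the $n$th space of the degree $d$ part of $\SW[*]$ is the interval $S^{d+n}/O(d+n)$, so $\SW[*]$ is stably trivial.
\end{remark}

\appendix
\section{Goodness and flatness}\label{app}
Here we derive from the hypotheses of \cite{SS} the two properties used in Section~\ref{sec:Thom}. A $\cW$-space is \emph{cofibrant} if it has the left lifting property with respect to the maps that are acyclic Serre fibrations at every object.

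\begin{definition}[{\cite[Definition~4.5]{SS}}]\label{def:good}
We call $X$ \emph{$\SW$-good} if $\SW$ takes some $\cW$-equivalence $Y\to X$ with cofibrant domain to a stable equivalence.
\end{definition}

\begin{proposition}\label{prop:good}
If $X$ is $\SW$-good, then $\SW[\overline X]\to\SW[X]$ is a stable equivalence.
\end{proposition}
\begin{proof}
Choose $Y\to X$ as in the definition. By Corollary~\ref{cor:invariance} and the naturality of $\epsilon$, it suffices to prove the claim for $Y$. Since $\SW$ preserves homotopies, it is enough to show that $\epsilon=\epsilon_Y$ is a homotopy equivalence of $\cW$-spaces.

The mapping path fibration of $\epsilon$ is an acyclic fibration at every object, so it has a section. This gives a map $s\colon Y\to\overline Y$ with $\epsilon s\simeq\id$. Next, the two maps $\overline\epsilon$ and $\epsilon_{\overline Y}$ from $\overline{\overline Y}$ to $\overline Y$ are homotopic (compare \cite[Appendix~A]{Sch09}). Indeed, $\overline{\overline Y}(\bl)$ is the realization of the bisimplicial space whose $(p,r)$-simplices are the $(p+1+r)$-simplices of $\overline Y(\bl)$. The join maps
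\[
\Delta^p\times\Delta^r\times I\to\Delta^{p+1+r},\qquad(a,b,t)\mapsto((1-t)a,tb),
\]
are natural in $[p]$ and $[r]$, and so define a homotopy of maps of $\cW$-spaces from $\overline\epsilon$ to $\epsilon_{\overline Y}$. As the bar resolution preserves homotopies, we conclude that
\[
s\epsilon=\epsilon_{\overline Y}\circ\overline s\simeq\overline\epsilon\circ\overline s=\overline{\epsilon s}\simeq\id.\qedhere
\]
\end{proof}

Call an object $\bk$ \emph{positive} if $k_1\geq1$. A \emph{positive $\cW$-fibration} is a map of $\cW$-spaces that is a Serre fibration at all positive objects and whose naturality squares for morphisms between positive objects are homotopy cartesian. The cofibrancy of $W$ in Theorem~\ref{thm:intro-Thom} means that $W$ has the left lifting property with respect to the maps of commutative monoids that are both positive $\cW$-fibrations and $\cW$-equivalences. The cofibrancy of $R$ means that $\SW[W_{\{0\}}]\to R$ is a cofibration in the positive stable model structure on commutative orthogonal ring spectra. The acyclic fibrations of that model structure are the maps that are acyclic Serre fibrations in all positive levels \cite[Sections~14 and~15]{MMSS}.

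\begin{proposition}\label{prop:flat}
If $W$ and $R$ are cofibrant in this sense, then $RP$ is flat.
\end{proposition}
\begin{proof}
The functor $\Omega^{\cW}$ takes an acyclic fibration of commutative ring spectra to a map $h$ that is an acyclic Serre fibration at all positive objects. Clearly $h$ is a positive $\cW$-fibration. To see that it is a $\cW$-equivalence, let $\tau=(-)\oplus(1,1)$. For every $X$, the natural transformation $\id\to\tau$ induces natural maps $X_{h\cW}\to(\tau^*X)_{h\cW}\to X_{h\cW}$ and a homotopy from their composite to the identity. Hence $h_{h\cW}$ is a homotopy retract of $(\tau^*h)_{h\cW}$, which is a weak equivalence by (S2).

It follows by adjunction that $\SW[W]$ is a cofibrant commutative ring spectrum. The map $\SW[W]\to RP$ is a cobase change of the cofibration $\SW[W_{\{0\}}]\to R$. Thus $RP$ is a cofibrant commutative ring spectrum, and it is flat by (S3).
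\end{proof}

\end{document}
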